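\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Locating a Tree in a Random Phylogenetic Network: A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The tree containment problem asks whether a phylogenetic network displays a phylogenetic tree. We determine its complexity on the networks that arise when a Yule tree receives random lateral transfers at $\lambda$ times the speciation rate. If $\lambda<\sqrt{5/2}-1$, then on almost every network, every tree can be tested in essentially quadratic time. If $\lambda>\sqrt{5/2}-1$, then no algorithm does this in polynomial time on even a constant fraction of the networks, unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

Lateral gene transfer and hybridization give a species more than one line of descent. The history of a group of species is therefore often modelled by a \emph{phylogenetic network}, a rooted acyclic digraph whose leaves are the taxa. A single gene still evolves along a tree, so a proposed network is tested by asking whether it displays the known gene trees. This is the \emph{tree containment problem} (TCP).

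The TCP is NP-complete~\cite{Kanj}, even for orchard networks~\cite{LMS}. It is solvable in polynomial time for tree-child~\cite{ISS}, nearly stable~\cite{GGLVZ} and reticulation-visible networks~\cite{BS,GDZ}, and linear time is now known for these classes~\cite{Weller}. It is also fixed-parameter tractable in the number of unstable component roots per block~\cite{Weller}, in the treewidth~\cite{IJW1} and in the scanwidth~\cite{IJW2}.

Gambette et al.~\cite{GGLVZ} motivated nearly stable networks by their frequency in practice, and asked which weaker properties keep the TCP tractable. The underlying question is how much reticulation an evolutionary process can produce before its networks become hard to test. The known results do not answer it. In the simplest such process, any positive transfer rate gives networks that lie outside these classes and have large treewidth (Proposition~\ref{outside}).

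In this paper, we answer the question for that process, a Yule tree with uniformly random transfers at rate $\lambda$. It is the uniform case of the generator of Pons, Scornavacca and Cardona~\cite{PSC}, which is used to benchmark TCP solvers~\cite{DJSI}. Its possible outcomes are the binary orchard networks~\cite{IJJM}. The network is random, but the tree is arbitrary and may depend on the network. Put
\[
\lambda_c=\sqrt{5/2}-1=0.5811\ldots,
\]
the rate at which a fraction $1-\sqrt{2/5}=0.3675\ldots$ of all events are transfers. Our results are:
\begin{enumerate}
\item[(i)] for $\lambda<\lambda_c$, an exact algorithm tests every tree on almost every network with $n$ taxa in time $n^2\omega(n)$, where $\omega(n)\to\infty$ arbitrarily slowly (Corollary~\ref{easy});
\item[(ii)] for $\lambda=\lambda_c$, it does so in quasi-polynomial time (Corollary~\ref{easy});
\item[(iii)] for every rational $\lambda>\lambda_c$, no algorithm tests every tree in polynomial time on a constant fraction of the networks, unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{hard}).
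\end{enumerate}
To our knowledge, neither tractability nor hardness was known for any $\lambda>0$.

The constant comes from a birthday paradox. Near $\lambda_c$, the part of the network that a displayed tree can leave unused branches so that one vertex reaches about $k^\beta$ out of $k$ later lineages, where $\beta=\lambda^2+2\lambda-1$. Two such sets start to meet at $\beta=1/2$. Below this value, almost no cycle of the network offers the tree a real choice. Above it, any small routing problem of bounded depth can be found inside the network. The main difficulty is then to build a tree that blocks all other routes.

\section{Concepts and Notions}

All networks and trees are rooted and binary. The root $r_N$ of a network $N$ has two children. Every other vertex is a labelled \emph{leaf}, a \emph{tree vertex} (one parent, two children) or a \emph{reticulation} (two parents, one child). Directed edges are called \emph{branches}, and $|N|$ is their number. Paths and cycles ignore directions unless we call them directed. The network $N$ \emph{displays} a tree $T$ on the same leaves if some subgraph of $N$ is a subdivision of $T$.

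A vertex is \emph{stable} if it lies on all directed paths from $r_N$ to some leaf. A network is \emph{reticulation-visible} if its reticulations are stable, and \emph{nearly stable} if no two unstable vertices are adjacent.

Following~\cite{GDZ}, the \emph{component} of a reticulation is the set of vertices reached from it by directed paths that enter no further reticulation. It is \emph{hollow} if it contains no leaf. A branch $(u,v)$ is \emph{anchored} if some directed path from $v$ to a leaf contains no reticulation. A directed path is \emph{clear} if, at each of its inner tree vertices, the outgoing branch not on the path is unanchored. Subpaths of clear paths are clear.

\begin{proposition}\label{clear}
In a subdivision of $T$ in $N$, every path that represents a branch of $T$ is clear.
\end{proposition}
\begin{proof}
Let $u$ be an inner vertex of such a path, and let $(u,v)$ be anchored. Take a directed path without reticulations from $v$ to a leaf. The subdivision contains that leaf, and each vertex of this path has only one parent. So the subdivision contains $(u,v)$, which is then its only branch out of $u$. \qed
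\end{proof}

Fix $\lambda>0$ and put $p=1/(1+\lambda)$ and $q=\lambda p$. The random network $N(n,\lambda)$ grows by \emph{events} $1,\ldots,m$. Event $1$ creates the root and two lineages; we count it as a speciation. Each later event is, independently, one of the following.
\begin{itemize}
\item With probability $p$, a \emph{speciation}: a uniformly chosen lineage splits into two.
\item With probability $q$, a \emph{transfer}: an ordered pair of distinct lineages is chosen uniformly. A \emph{donor} vertex is put on the first and a \emph{recipient} on the second, and a \emph{transfer branch} leads from the donor to the recipient.
\end{itemize}
We stop just before an $(n+1)$st lineage would appear, and end the lineages in randomly labelled leaves. The recipients are the reticulations. Branches other than transfer branches are \emph{vertical}; they form a spanning tree $S$. We write \emph{whp} for ``with probability tending to $1$''.

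Let $k_i$ be the number of lineages after event $i$. The infinite sequence of event types almost surely satisfies
\begin{equation}\label{regular}
k_i=pi+O(i^{2/3}).
\end{equation}
In all proofs we fix such a sequence, and implicit constants may depend on it. By dominated convergence, what holds whp for each such sequence holds whp.

Each vertex has an \emph{in-slot} for its incoming vertical branch and an \emph{out-slot} for each outgoing one. The vertical branches form a uniformly random perfect matching of out-slots to later in-slots. This matching can also be generated \emph{backwards}: for $i=m,\ldots,1$, the two out-slots of event $i$ choose a uniform ordered pair among the $k_i$ later in-slots that are still open.

We shall also reveal the matching by \emph{queries}, each of which returns the partner of a \emph{free} slot, that is, a slot whose partner is not yet known. The state is \emph{sparse at $j$} if at most $j^{3/4}$ revealed vertical branches leave events before $j$.

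\begin{lemma}\label{query}
Conditionally on the answers to all earlier queries, the following hold.
\begin{enumerate}
\item[\rm(a)] If $j$ is large and the state is sparse at $j$, a given free in-slot of event $j$ is matched to a given free out-slot with probability $O(1/j)$.
\item[\rm(b)] Let $i\to\infty$ and $i<j\le m$ with $j/i$ bounded, and let the state be sparse at $i+1,\ldots,j$. A given free out-slot of event $i$ is matched to a given free in-slot of event $j$ with probability $(1+o(1))(pj)^{-1}(i/j)^{1+2\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rest of the matching is uniform. It is generated by letting the free in-slots, in order of time, choose uniformly among the remaining earlier free out-slots, since the number of choices does not depend on the previous ones. At event $j$ this number lies between $k_{j-1}-1-j^{3/4}$ and $k_{j-1}$, so it is $(1+o(1))pj$. This gives (a). For $l\le j$, the events $i+1,\ldots,l$ have $(p+2q)(l-i)+O(i^{3/4})$ free in-slots. Hence the out-slot remains unchosen until event $j$ with probability $(1+o(1))(i/j)^{(p+2q)/p}$, which gives (b). \qed
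\end{proof}

Thus, if event $j$ is given the time $\ln j$, a lineage meets speciation vertices, donors and recipients at asymptotic rates $1$, $\lambda$ and $\lambda$.

\begin{proposition}\label{outside}
For every $\lambda>0$, whp $N(n,\lambda)$ is neither nearly stable nor reticulation-visible, and has treewidth $\Omega(n^{1/4})$.
\end{proposition}
\begin{proof}
Examine $\lfloor\log n\rfloor$ reticulations created near event $\sqrt n$. By Lemma~\ref{query}, each has, with conditional probability $\Omega(1)$, a child whose two children are reticulations. The reticulation and its child are then unstable~\cite[Proposition~1]{GGLVZ}.

After $\lfloor m/2\rfloor$ events, cut the existing part of $S$ into $\Omega(n^{1/4})$ disjoint subtrees with at least $n^{3/4}$ lineages each, and extend each by its future in $S$. Each of the $\Omega(n)$ later transfers joins two given subtrees with probability $\Omega(n^{-1/2})$. So whp all pairs are joined, and the subtrees form a complete minor. \qed
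\end{proof}

\section{How Many Knots in a Random Network?}

A \emph{knot} is a connected subgraph that has minimum degree at least two, has one more branch than it has vertices, and is a union of at most $100$ clear paths. Let $\kappa(N)$ be the number of knots in $N$. In this section $\lambda\le\lambda_c$, so that $\beta=\lambda^2+2\lambda-1\le1/2$.

Let $a_i$ be the number of anchored branches among the $k_i$ lineages after event $i$. In the backward generation, we know which lineages these are before event $i$ makes its choice.

\begin{lemma}\label{anchored}
For every $\delta>0$ there is $i_0$, independent of $n$, such that with probability at least $1-\delta$,
\begin{equation}\label{good}
a_i/k_i\ge 1-\lambda-2i^{-1/5}\qquad\text{for all } i_0\le i\le m .
\end{equation}
\end{lemma}
\begin{proof}
Fix a large $i$, and put $\varepsilon=i^{-1/5}$, $x=1-\lambda-\varepsilon$ and $X_l=xk_l-a_l$. If \eqref{good} fails at $i$, then $X_i>\varepsilon k_i$. Since $a_m=k_m$, there is a least $j>i$ with $X_j\le0$.

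Passing backwards through a transfer loses an anchored lineage exactly when the branch below the recipient is anchored. A speciation loses one exactly when both its outgoing branches are anchored. So for $i<l<j$, the conditional mean of $X_{l-1}-X_l$ is at most $x$ at a transfer and at most $x^2-x$ at a speciation. By \eqref{regular}, the conditional means from $j$ down to $i$ add up to at most
\[
(j-i)\,px(\lambda+x-1)+O(j^{2/3})=-px\varepsilon(j-i)+O(j^{2/3}).
\]
The centred increments therefore add up to $\Omega(\varepsilon j)=\Omega(j^{4/5})$. For fixed $i$ and $j$, this has probability $\exp(-\Omega(j^{3/5}))$ by Azuma's inequality. Sum over $j>i\ge i_0$. \qed
\end{proof}

The next bound has the same form as the path bounds for preferential attachment graphs~\cite{BR}.

\begin{lemma}\label{paths}
Fix $t$ and $i_0$, and let $\mathcal A$ be the event \eqref{good}. For indices $i_s<j_s$ $(1\le s\le t)$, let $Y$ count the $t$-tuples of branch-disjoint clear paths whose $s$th path starts with a vertical branch out of event $i_s$ and ends with a vertical branch into event $j_s$. Then
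\[
\mathbb E[Y\mathbf 1_{\mathcal A}]=O\Big(\prod_s i_s^{-\beta}j_s^{\beta-1}\Big).
\]
\end{lemma}
\begin{proof}
Generate the network backwards, tracing the paths upwards, and discard all partial tuples as soon as \eqref{good} fails. Before event $l$ chooses, a partial tuple occupies $t_l=|\{s:i_s\le l<j_s\}|$ distinct open in-slots. Suppose first that $l\ge i_0$ is none of the $i_s$ and $j_s$.

At a speciation, the tuple has at most one extension. It has none if one chosen slot is occupied and the other is anchored. At a transfer, it has at most two extensions. It has two only if the recipient chooses an occupied slot and the donor chooses an unanchored one. By \eqref{good}, the expected number of extensions is at most
\[
1+t_lg_l/k_l+O(l^{-6/5}),
\]
where $g_l=-2(1-\lambda)$ at a speciation and $g_l=\lambda$ at a transfer.

At each of the $O(1)$ other events there are $O(1)$ extensions. Moreover, event $l$ must choose the slot of every path with $i_s=l$, which costs a factor $O(1/l)$ per path. Finally, \eqref{regular} and summation by parts give
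\[
\sum_{i<l<j}g_l/k_l=(\lambda^2+2\lambda-2)\ln(j/i)+O(1).
\]
Multiplying the bounds gives $O\big(\prod_s i_s^{-1}(j_s/i_s)^{\beta-1}\big)$. \qed
\end{proof}

\begin{theorem}\label{knots}
Let $N=N(n,\lambda)$. If $\lambda<\lambda_c$ and $\omega(n)\to\infty$, then whp $\kappa(N)\le\omega(n)$. If $\lambda=\lambda_c$, then whp $\kappa(N)\le(\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Cut a knot at its two vertices of degree three and at the ends of its clear paths. This gives boundedly many branch-disjoint clear paths. Remove the transfer branches at their ends, and discard paths that become trivial. Regard each remaining path as an edge between its two end events. The resulting multigraph $\Gamma$ is connected and loopless, has minimum degree at least two, and has more edges than vertices. There are $O(1)$ possible shapes for $\Gamma$, and the paths determine the knot up to $O(1)$ choices.

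Put $\eta=1/2-\beta\ge0$ and $f(i,j)=(\min(i,j)/\max(i,j))^\eta$. In Lemma~\ref{paths}, a path between events $i$ and $j$ contributes $(ij)^{-1/2}f(i,j)$. Assign events $i_v$ to the vertices of $\Gamma$, and let $i_*$ be the smallest. Since $\sum_v(\deg(v)/2-1)\ge1$, the total contribution is
\[
\prod_v i_v^{-\deg(v)/2}\prod_{uv\in\Gamma}f(i_u,i_v)\;\le\; i_*^{-1}\prod_v i_v^{-1}\prod_{uv\in\Gamma_0}f(i_u,i_v),
\]
where $\Gamma_0$ is a spanning tree of $\Gamma$, rooted at the vertex with event $i_*$. Sum over the other events, working from the leaves of $\Gamma_0$ to its root. Each sum $\sum_j f(i,j)/j$ is $O(1)$ if $\eta>0$ and $O(\log n)$ if $\eta=0$. What remains is $\sum i_*^{-2}=O(1)$. So $\mathbb E[\kappa(N)\mathbf 1_{\mathcal A}]$ is $O(1)$ or $(\log n)^{O(1)}$, respectively. Apply Markov's inequality and Lemma~\ref{anchored}, and let $\delta\to0$. \qed
\end{proof}

\section{A Quadratic-Time Algorithm below the Threshold}

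In this section $N$ is an arbitrary network. The algorithm works in subgraphs $N'$ obtained by deleting branches; ``clear'' always refers to $N$. A \emph{fan} is a union of clear paths that end at the same vertex. The fan $U(x)$ of all clear paths of $N'$ ending at $x$ is found by an upward search in $O(|N|)$ time.

\begin{lemma}\label{fans}
Given at most $12$ fans whose union is connected and has more than one cycle, we can find a knot in their union in $O(|N|)$ time.
\end{lemma}
\begin{proof}
In a fan ending at $x$, choose an outgoing branch at each vertex $u\ne x$. If $u$ is an inner vertex of a path of the fan, choose the branch used by such a path. This gives a spanning tree of the fan in which every path to $x$ is clear. Every path in this tree is thus a union of at most two clear paths.

Order the fans so that each meets the union of the earlier ones. Build a rooted spanning tree of the union, fan by fan: fix an old vertex of the next fan, and attach each new vertex to its neighbour towards that vertex in the fan's tree. Every path to the root is then a union of at most $24$ clear paths. Take two branches outside the spanning tree and the four paths from their ends to the root. Repeatedly deleting vertices of degree one leaves a knot. \qed
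\end{proof}

A \emph{wedge} consists of two nontrivial clear paths that start at the same vertex, its \emph{top}, and are otherwise disjoint. Put $\Pi(v)=\{v\}$ for each leaf $v$ of $T$. For a vertex $v$ of $T$ with children $v_1,v_2$, let $L(v)$ be the set of wedges of $N'$ with first end in $\Pi(v_1)$ and second end in $\Pi(v_2)$. Let $\Pi(v)$ be the set of their tops. By Proposition~\ref{clear}, a subdivision of $T$ in $N'$ is the same as a choice of one wedge from each $L(v)$ such that
\begin{enumerate}
\item[(W1)] the ends of each chosen wedge are the tops chosen for the two children, or the children themselves if they are leaves;
\item[(W2)] no vertex is a non-end vertex of two chosen wedges.
\end{enumerate}

\begin{lemma}\label{lists}
In $O(n|N|)$ time we can find a knot in $N'$, or find that some $L(v)$ is empty, or compute all the sets $L(v)$, each having at most two elements.
\end{lemma}
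\begin{proof}
Call $v$ \emph{split} if $|\Pi(v)|=2$. We work upwards in $T$, maintaining that $|L(v)|\le2$ and that a split vertex has no split child.

Let $U_v$ be the union of the fans $U(x)$ for $x\in\Pi(v_1)\cup\Pi(v_2)$ and of the wedges in $L(v_1)$ and $L(v_2)$. It is a union of at most $12$ fans and contains every wedge of $L(v)$. The part contributed by either child is connected, since the two wedges of a split vertex have the same ends. If $U_v$ is disconnected, then $L(v)$ is empty. If it is connected and has more than one cycle, Lemma~\ref{fans} gives a knot. Otherwise any two of its vertices are joined by at most two paths, so $L(v)$ is found in $O(|N|)$ time. This also proves the invariant when no child is split.

Suppose that $v_1$ is split, with wedges $W,W'$ and tops $w\ne w'$. Then $U_v$ has a unique cycle $C$. The paths $W$ and $W'$ agree outside $C$ and use the two sides of $C$ between two vertices $y$ and $y'$. Both tops lie on $C$, because a top outside $C$ would be the top of both wedges. Also $\{w,w'\}\ne\{y,y'\}$, since $C$ would otherwise be a directed cycle. So one top has both outgoing branches on $C$. Thus $\Pi(v_1)$ lies on $C$, and at most one of its vertices has an incoming branch on $C$. Note that a wedge in $L(v)$ uses the unique incoming branch of each of its ends.

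If $v_2$ is also split, then every wedge in $L(v)$ has both ends on $C$ and so lies in $C$. Its ends and its first branch are determined, and $|L(v)|\le1$.

If $\Pi(v_2)=\{z\}$, let $Q$ be the unique shortest path from $C$ to $z$. A path from a vertex of $C$ to $z$ contains $Q$ and is determined by its first branch. Hence $|L(v)|\le2$. If there are two wedges, one of them starts with a branch outside $C$ and so equals $Q$. The other contains $Q$ and has the same top. So $v$ is not split. \qed
\end{proof}

\begin{theorem}\label{algorithm}
The TCP can be solved in $O(2^{\kappa(N)}n|N|)$ time on every binary network $N$ with $n$ leaves.
\end{theorem}
\begin{proof}
Start with $N'=N$ and apply Lemma~\ref{lists}. If a set $L(v)$ is empty, reject $N'$. If a knot is found, it contains a cycle, and hence both incoming branches of some reticulation. A subdivision of $T$ avoids one of them, so we delete each in turn and recurse. This destroys the knot, so the recursion has depth at most $\kappa(N)$.

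Otherwise, represent the choice in each $L(v)$ by a Boolean variable. Condition (W1) is a set of clauses of size at most two. For each vertex of $N$, condition (W2) says that at most one of certain literals $y_1,\ldots,y_t$ is true. With new variables $z_i$, this is expressed by $y_i\Rightarrow z_i$, $z_i\Rightarrow z_{i+1}$ and $z_i\Rightarrow\neg y_{i+1}$. The resulting 2-SAT formula has size $O(n|N|)$ and is solved in linear time~\cite{APT}. \qed
\end{proof}

Whp $N(n,\lambda)$ has $O(n)$ branches, so Theorems~\ref{knots} and~\ref{algorithm} give the following.

\begin{corollary}\label{easy}
Let $\omega(n)\to\infty$. Whp the running time of the algorithm on $N(n,\lambda)$, maximized over all trees $T$, is at most $n^2\omega(n)$ if $\lambda<\lambda_c$, and at most $2^{(\log n)^{O(1)}}$ if $\lambda=\lambda_c$.
\end{corollary}

\section{Hard Instances inside a Random Network}

From now on $\lambda>\lambda_c$. As in~\cite{Kanj}, we reduce from a disjoint paths problem. The idea of finding a small hard instance inside a large random host was used for graph colouring by David and Feige~\cite{DF}.

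A \emph{routing instance} of depth $h$ is an acyclic digraph $G$, with distinct terminals grouped into triples $s_i,t_i,t_i'$, that has the following properties.
\begin{enumerate}
\item[(G1)] The vertices lie in layers $0,\ldots,h$. Each vertex outside layer $0$ has exactly two parents, both in the preceding layer. Each vertex outside layer $h$ has between one and four children.
\item[(G2)] The $s_i$ lie in layer $0$, and layer $h$ consists of the \emph{sinks} $t_i$ and $t_i'$.
\item[(G3)] The only common ancestor of $t_i$ and $t_i'$ is $s_i$. On some directed path from $s_i$ to $t_i'$, no vertex after $s_i$ is an ancestor of another sink.
\end{enumerate}
It is \emph{solvable} if there are vertex-disjoint directed paths from each $s_i$ to $t_i$.

\begin{lemma}\label{routing}
For some constant $h$, solvability is NP-hard.
\end{lemma}
\begin{proof}
We use the standard gadgets, which go back to~\cite{EIS}. 3-SAT is NP-hard when each variable occurs at most four times~\cite{Tovey}. Create a vertex for each occurrence, and a pair $s_i,t_i$ for each variable and each clause. Join the pair of a variable by two paths, one through its positive and one through its negative occurrences. For a clause, join $s_i$ to its three occurrences, and join these to $t_i$ through a binary tree. Disjoint paths exist exactly when the formula is satisfiable, the path of a variable covering its false occurrences.

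Add a child $t_i'$ to each $s_i$. Directed paths have bounded length, so subdividing edges gives the layers. Finally, give each vertex with only one parent a second parent, at the bottom of a private binary tree of ancestors that reaches layer $0$. \qed
\end{proof}

A \emph{copy} of $G$ in $N$ is a subgraph $H$ made of disjoint directed trees $H_x$, one for each vertex $x$ of $G$ and rooted at a reticulation $r_x$, together with one branch from $H_x$ to $r_y$ for each edge $(x,y)$ of $G$. For a sink $x$, we require $H_x=\{r_x\}$. For every other $x$, we require the vertex set of $H_x$ to be a union of hollow components.

A \emph{segment} is a directed path of $S$ from a speciation vertex to the next speciation vertex or leaf. From now on, the \emph{length} of a subgraph counts only its transfer branches and its branches that leave speciation vertices. So each segment has length $1$. Distances refer to this length. Put
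\[
D=(\log n)^{2/3},\quad \ell=(\log n)^{3/4},\quad Z=\exp\big((\log n)^{4/5}\big),\quad \rho=\lceil(\log n)^{5/6}\rceil .
\]
Let $B$ be the subgraph induced by the vertices within distance $\rho$ of $H$. The copy is \emph{isolated} if $r_N\notin B$ and deleting the branches of $H$ from $B$ leaves a forest in which each tree has exactly one vertex of $H$.

\begin{lemma}\label{global}
Whp $N(n,\lambda)$ has the following properties.
\begin{enumerate}
\item[\rm(P1)] Every segment has at most $\log^2 n$ vertices. In particular, only $(\log n)^{O(\rho)}=n^{o(1)}$ vertices lie within distance $\rho$ of any vertex.
\item[\rm(P2)] For every $s$, any $s$ segments span at most $Ds$ transfer branches.
\item[\rm(P3)] At most $Z$ cycles have length at most $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the choices of the speciations, and number the segments $1,\ldots,2n-2$ in order of creation. Segment $e$ does not exist before event $e/2$. The transfers are independent, and a transfer at event $i$ joins two given segments with probability $O(i^{-2})$. So there is a constant $C$ such that, for any list of pairs $\{e_j,f_j\}$, the expected number of ways to join them by distinct transfers is at most
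\[
\prod_j C/\max(e_j,f_j).
\]
The probability that some segment meets $t$ transfers is thus at most $2n\,O(\log n)^t/t!$, which gives (P1).

Put $\mu=\lceil\log\log n\rceil$ and $\nu=\lceil\sqrt{\log n}\rceil$. The probability that some pair is joined by $\mu$ transfers is at most $\sum_f f(C/f)^\mu/\mu!=o(1)$. Call a segment \emph{heavy} if it is joined to more than $\nu$ older segments. The probability that some segment is joined to $\nu$ younger heavy segments is at most $2n\,O(\log n)^\nu(C^\nu/\nu!)^\nu=o(1)$. Charge a joined pair to its younger segment if that is not heavy, and to its older segment otherwise. Each segment is charged at most $2\nu$ pairs, and $2\nu\mu\le D$ for large $n$. This gives (P2).

A cycle of length at most $\ell$ is described by at most $\ell$ moves, the last of which we may take to be a transfer. A move either passes a speciation vertex to one of at most four adjacent segments, or follows a transfer branch to a named segment $e$. The expected number of such cycles is therefore at most $\sum_{t\le\ell}(4+C\sum_e1/e)^t=o(Z)$. This gives (P3). \qed
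\end{proof}

By Lemma~\ref{query}, a bounded downward exploration from a reticulation converges in law to the following \emph{limit process}. One lineage starts at a reticulation at time $0$. Every lineage, independently, splits at rate $1$, passes through a reticulation at rate $\lambda$, and at rate $\lambda$ passes through a donor whose recipient starts a new lineage. Call a component \emph{accessible} if it and all components above it are finite.

\begin{lemma}\label{branching}
There are $\gamma\in(0.5,0.6)$ and $c>0$ such that, for all large $b$ and all $t\in[\ln(b/2),\ln b]$, the following has probability at least $3c$. The first event of the limit process is a split, and at least $b^\gamma$ reticulations with times in $[t,t+\ln2]$ are children of vertices in accessible components that started before time $t$.
\end{lemma}
\begin{proof}
We use standard facts on linear birth--death processes~\cite{AN}. A component has birth rate $1$ and death rate $\lambda$, so it is finite with probability $\theta=\min(\lambda,1)$. Conditioned on being finite, it has birth rate $\theta$ and death rate $\lambda/\theta$, and its donors still occur at rate $\lambda$.

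Given that the first component is finite, the lineages in accessible components therefore form a birth--death process with birth rate $\theta+\lambda\theta$ and death rate $(1-\theta)\lambda/\theta$. Its growth rate is $\lambda^2+2\lambda-1$ if $\lambda\le1$, and $1+\lambda$ otherwise. This exceeds $1/2$. Choose $\gamma\in(0.5,0.6)$ and $\gamma'>\gamma$, both below the growth rate.

With positive probability, the process starts with a split and has at least $e^{\gamma't}$ lineages at all large times $t$. Independently and with probability $\Omega(1)$, each lineage at time $t$ next meets a reticulation, and does so within time $\ln2$. The claim follows from the law of large numbers. \qed
\end{proof}

\begin{theorem}\label{copy}
For each $M$ there is $n=M^{O(1)}$, computable in time polynomial in $M$, with the following property. Given a routing instance $G$ of depth $h$ with $M$ vertices, and $N(n,\lambda)$ with its sequence of events, a polynomial-time search finds an isolated copy of $G$ whp as $M\to\infty$.
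\end{theorem}
\begin{proof}
Take a large integer $b$ and put $d=\lceil b^\gamma\rceil$, so that $d\le b^{0.6}$ and $c^2/4\ge(d^2/b)^{-1/12}$. Put $\sigma_g=M^{100}b^g$ and $I_g=[\sigma_g,2\sigma_g]$. The search uses queries. An event is \emph{revealed} once it is used as a starting point or reached by a query. A query \emph{clashes} if it reaches an event that is already revealed.

\medskip\noindent\emph{Breeding.}
An \emph{individual} of generation $g$ is a reticulation whose event lies in $I_g$ and whose out-slot is free when it is selected. It breeds by exploring its component, abandoning it after $K_1$ queries. If the component is revealed completely and is hollow, we look at the reticulations just below it. Those before event $\sigma_{g+1}$ are explored in the same way, and those in $I_{g+1}$ are collected. We stop after $K$ queries in total, or at a clash. The individual \emph{succeeds} if there is no clash, its child is a speciation vertex, and $d$ reticulations are collected. These $d$ are then its offspring.

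The limit process has finitely many reticulations before time $\ln b$. So for large constants $K_1$ and $K$, the truncation loses probability at most $c$ in Lemma~\ref{branching}. We check below that the state stays sparse and that a query clashes with probability $o(1)$. By Lemma~\ref{query}(b), each individual then succeeds with probability at least $c$, whatever happened before. All these constants depend only on $\lambda$.

\medskip\noindent\emph{The search.}
We treat the layers of $G$ in turn. A layer starts in some generation $g$, with $M$ individuals, called \emph{founders}, for each of its vertices. For layer $0$, take $g=0$ and the recipients of distinct transfers in $I_0$.

Write $\sigma=\sigma_g$, and let $J$ be least with $(d^2/b)^J\ge\sigma^{1.2}$. Let the founders breed for $J$ generations, and call generation $g+J$ the \emph{frontier}. For each vertex $x$ of the layer, choose as $r_x$ a founder with at least $w=(cd/2)^J$ descendants in the frontier. Share these descendants evenly among the children of $x$ in $G$.

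Now let $z$ be a vertex of the next layer, with parents $x$ and $y$. Each individual in its share from $x$ queries its own out-slot. If this reaches a new donor, it also queries the out-slot of that donor. The donor's transfer is \emph{offered} if it lies in $I_{g+J+1}$ and the second query reaches a new recipient. Then each individual in the share from $y$ queries its out-slot. If this reaches the recipient of a transfer offered for $z$, that recipient becomes a founder for $z$. We keep $M$ founders. For a sink $z$, any one of them serves as $r_z$.

Each $r_z$ outside layer $0$ thus uses two frontier individuals, whose components are hollow. Let $H_x$ consist of the components on the paths from $r_x$ to its frontier individuals that are used, with the branches joining them. This defines a copy $H$.

Each layer raises $\sigma$ to a bounded power. Let $n$ be the square of the value of $\sigma$ for layer $h$. Then $n=M^{O(1)}$, and all the windows $I_g$ used lie far before event $m$.

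\medskip\noindent\emph{Clashes.}
Give each potential individual an \emph{address} in the fixed forest of complete $d$-ary trees below the founders. Generation $g+j$ has at most $M^2d^j\le\sigma_{g+j}^{0.6}$ addresses. So only $O(i^{0.6})$ revealed branches leave events before $i$, and the state is sparse.

An event is \emph{owned} by the address that first revealed it; a founder of layer $0$ owns its own event. A clash \emph{involves} the querying address and the owner of the event reached. Each address makes $O(1)$ queries and owns $O(1)$ events. By Lemma~\ref{query}(a), a specified clash between addresses of generations $g'$ and $g''$ has probability
\begin{equation}\label{clash}
O\big(1/\max(\sigma_{g'},\sigma_{g''})\big),
\end{equation}
conditionally on the past. Different clashes come from different queries, so these bounds multiply. Summing \eqref{clash} over all partners of a fixed address in generation $g'$ gives $O(\sigma_{g'}^{-0.4})$. Summing it over all pairs of addresses in one frontier gives
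\begin{equation}\label{frontier}
O(M^4d^{2J}/\sigma_{g+J})=O(\sigma^{0.24}).
\end{equation}

\medskip\noindent\emph{The search succeeds whp.}
A founder succeeds with probability at least $c$. A generation of $u$ individuals has fewer than $(cd/2)u$ offspring with probability at most $e^{-cu/8}$. Since $d$ is large, each founder has at least $w$ descendants in the frontier with conditional probability at least $c/2$. So whp every $r_x$ can be chosen.

Each share has $\Omega(w)$ individuals, and
\[
w^2/\sigma_{g+J}\ge(d^2/b)^{11J/12}/\sigma\ge\sigma^{0.1}\ge M^{10}.
\]
By Lemma~\ref{query}(b) and the Chernoff bound, whp $\Omega(w)$ transfers are offered for each $z$. By \eqref{frontier}, whp there are at most $\sigma^{0.3}=o(w)$ clashes within the frontier, so $\Omega(w)$ offered recipients keep a free in-slot throughout. As long as they do, each query from the second share produces a founder with probability $\Omega(w/\sigma_{g+J})$. By the Chernoff bound again, whp every $z$ gets $M$ founders.

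\medskip\noindent\emph{The copy is isolated whp.}
The \emph{vicinity} of a frontier address consists of its ancestors in its $d$-ary tree, itself included, and their descendants up to $\rho+2$ generations later. It has at most $(J+1)d^{\rho+3}=M^{o(1)}$ addresses. The probability that two addresses of a frontier clash, and that a second clash involves the vicinity of one of them, is $O(\sigma^{0.24})\,M^{o(1)}\sigma^{-0.4}=o(1)$. Assume that this happens in no layer.

Without the branches found by clashes, the revealed graph is a forest rooted at the founders of layer $0$. With each of its vertices, $H$ contains the path to the root in this forest. A path of the forest that leaves $H$ therefore moves away from the root. It passes a speciation vertex in each generation that it crosses. It can enter the next layer only at a founder, and every such founder is created by a clash. So, up to length $\rho$, it stays within the vicinities of the frontier individuals used in $H$. The only clashes involving these vicinities are branches of $H$. Hence, within distance $\rho$ of $H$, the revealed graph is $H$ with pendant trees.

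It remains to treat the unrevealed branches. We continue the search in two separate ways. First, reveal everything within distance $\rho$ of the first $M^{10}$ events, stopping after $M^{11}$ queries. Under (P1), this limit is not reached. By Lemma~\ref{query}(a), each query reaches an event of the search with probability $O(\sum_g\sigma_g^{-0.4})=O(M^{-40})$. So whp $B$ avoids the first $M^{10}$ events, and in particular the root.

Second, start again from the end of the search. Repeatedly query a free slot within revealed distance $\rho$ of $H$. Stop after $M^2$ queries, or when one of the first $M^{10}$ events comes within that distance. By (P1) and the last paragraph, whp neither happens. Each query clashes with probability $O(M^{-40}+M^2/M^{10})$, so whp none does. These queries then only extend the pendant trees, and $H$ is isolated. \qed
\end{proof}

\section{Hardness of the TCP above the Threshold}

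Assume that $n$ is large, that $N$ satisfies (P2) and (P3), and that $H$ is an isolated copy of $G$. We build a tree $T$ that agrees with $S$ away from $H$. Since $S$ covers every vertex, such a tree leaves almost no spare room, and we show that it cannot move near $H$.

A segment is \emph{dirty} if it contains a vertex of $H$. Let $E$ consist of the vertices of $H$ and the inner vertices of the dirty segments, and let $F=S-E$. A \emph{gate} is a branch between $E$ and $F$. The \emph{nodes} of $F$ are the leaves of $N$ and the vertices with two children in $F$. A \emph{link} is a directed path of $F$ between consecutive nodes.

\begin{proposition}\label{facts}
The following facts hold.
\begin{enumerate}
\item[\rm(1)] The subgraph induced by $E$ is $H$ with pendant trees. Each connected piece of $B-E$ is a tree that meets exactly one gate.
\item[\rm(2)] Each tree of $F$ is a single leaf of $N$ or a union of links.
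\item[\rm(3)] Each link consists of at most two segments.
\end{enumerate}
\end{proposition}
\begin{proof}
Each vertex of $E$ is joined to $H$ along its segment, inside $E$. So $E$ meets each tree in the definition of isolation in a subtree that contains its vertex of $H$. This gives (1). By (1), a speciation vertex outside $H$ lies on at most one dirty segment, and $r_N\notin B$ lies on none. This gives (2). Two consecutive speciation vertices inside a link would give two gates in one piece of $B-E$, which proves (3). \qed
\end{proof}

Every root $u\ne r_N$ of $F$ is the lower end of a dirty segment. For a sink $t$, isolation shows that the segment of $r_t$ has no vertex of $H$ below $r_t$, so it ends at a root $u_t$ of $F$. For any other root $u\ne r_N$, the lowest vertex of $H$ on its segment lies in a hollow component. The next vertex on the segment is therefore a reticulation, which we call $r(u)$. The donors of the reticulations $r(u)$ and $r_{s_i}$ lie in $F$, since they would otherwise give a short path or cycle from $H$ to $H$ that uses no branch of $H$.

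Define $T$ from $F$ as follows.
\begin{itemize}
\item For each root $u$ other than $r_N$ and the $u_t$, add a branch from the donor of $r(u)$ to $u$.
\item For each $i$, add a vertex $v_i$ whose children are $u_{t_i}$ and $u_{t_i'}$ and whose parent is the donor of $r_{s_i}$.
\item Suppress the vertices with one parent and one child.
\end{itemize}
If $v_i$ is placed at $r_{s_i}$, each new branch corresponds to a directed path of $N$. So no directed cycle arises, and $T$ is a binary tree on the leaves of $N$. It is computed in polynomial time.

Suppose that $N$ displays $T$, and let $\psi$ map the vertices and paths of $T$ to their images in a subdivision. Nodes of $F$ are vertices of $T$, and links correspond to paths of $T$. A node $v$ is \emph{fixed} if $\psi(v)=v$, and a link $e$ is fixed if $\psi(e)=e$; otherwise they are \emph{moved}. Leaves are fixed, and all links at a moved node are moved.

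Let $R$ be the set of moved links. For $A\subseteq R$, let $N_A$ consist of the links in $A$ and the transfer branches with both ends on them. Let $N^*$ consist of $N_R$, the subgraph induced by $E$, and the gates that meet $N_R$. Fixed links are occupied by their own images, so the image of every moved link lies in $N^*$. Let $\partial A$ be the number of branches of $N^*$ that meet $N_A$ without belonging to it. Let $z(A)$ be the number of cycles of length at most $\ell$ in $N_A$.

\begin{lemma}\label{expansion}
Every $A\subseteq R$ satisfies $|A|\le52\,\partial A+32\,z(A)$. Moreover, if $A$ is nonempty and $N_A$ is a tree, the branches counted by $\partial A$ cannot consist of a single gate.
\end{lemma}
\begin{proof}
Glue the links of $A$ at moved nodes only, and call the resulting trees \emph{blocks}. A moved node of a block is \emph{cut} if it also lies on a link outside $A$. That link is moved, so there are at most $2\,\partial A$ cut nodes. Each end of a block is fixed or cut. Each node of degree two in a block is cut or is a root of $F$, and a block contains at most one such root.

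Draw each block in the plane. For each of its ends, form a \emph{test}: the subtree spanned by that end and the next two ends in cyclic order. If the block has only two ends, this is the whole block. A link separates the ends into two cyclic intervals, so it lies in at most four tests. The same holds for a cut node. A block with $k$ ends and $k'$ nodes of degree two has $2k-3+k'$ links. So the total number $\tau$ of tests satisfies
\begin{equation}\label{tests}
|A|\le2\tau+2\,\partial A .
\end{equation}

We claim that if a test $Y$ has no cut node, then $Y\cup\psi(Y)$ contains a cycle. Its ends are fixed. If the union were a tree, $Y$ and $\psi(Y)$ would both be the subtree spanned by these ends, so they would be equal. If $Y$ has three ends, its node of degree three would then be fixed. If $Y$ is a single link, that link would be fixed. If $Y$ consists of two links from a root of $F$, that root would be fixed, as it is the only vertex with two outgoing branches in $Y$. Each case contradicts the definition of a block.

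We now count the tests. At most $8\,\partial A$ contain a cut node. For any other test $Y$, the tree $\psi(Y)$ meets $N_A$, so it lies in $N_A$ or uses a branch counted by $\partial A$. Images of links are branch-disjoint, so the latter happens at most $4\,\partial A$ times. Each remaining test gives a cycle of $N_A$ inside $Y\cup\psi(Y)$, and each branch lies in at most eight of these unions. So at most $8z(A)$ tests give a cycle of length at most $\ell$. By Proposition~\ref{facts}(3) and (P2), $N_A$ has length at most $2(D+1)|A|$. Hence at most $16(D+1)|A|/\ell\le|A|/4$ tests give a longer cycle. Thus $\tau\le12\,\partial A+8z(A)+|A|/4$, and \eqref{tests} gives the inequality.

Finally, suppose that $N_A$ is a tree and that $\partial A$ counts a single gate. Then there are no cut nodes. For any test $Y$, all ends of $\psi(Y)$ lie in $N_A$, so $\psi(Y)$ cannot leave $N_A$ through just one branch. Hence $Y\cup\psi(Y)\subseteq N_A$, contrary to the claim. \qed
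\end{proof}

\begin{lemma}\label{rigid}
Every link that meets a gate is fixed.
\end{lemma}
\begin{proof}
The number of gates that meet moved links is $\partial R$. Take such a gate, and let $A_0$ be the set of moved links that meet it. Obtain $A_{j+1}$ from $A_j$ by adding the moved links that share a vertex with $N_{A_j}$ or are joined to it by a transfer branch.

Each step adds at most $3$ to the distance from $H$. So for $j\le\rho/4$, the links of $A_{j+1}$ lie in one piece of $B-E$, which is a tree with a single gate. Hence $z(A_j)=0$, and the branches counted by $\partial A_j$, other than the gate, lead to distinct links of $A_{j+1}\setminus A_j$. By the second part of Lemma~\ref{expansion}, there is at least one such branch. By the first part,
\[
|A_{j+1}\setminus A_j|\ge\partial A_j/2\ge|A_j|/104 .
\]
So this piece contains at least $\Lambda=(105/104)^{\lfloor\rho/4\rfloor}$ moved links. Different gates belong to different pieces. Applying Lemma~\ref{expansion} to $R$, and using (P3), we get
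\[
\Lambda\,\partial R\le|R|\le52\,\partial R+32Z .
\]
For large $n$ we have $\Lambda>52+32Z$, so $\partial R=0$. \qed
\end{proof}

\begin{lemma}\label{equivalence}
$N$ displays $T$ if and only if $G$ is solvable.
\end{lemma}
\begin{proof}
Suppose that $G$ is solvable. Add to a solution the paths from $s_i$ to $t_i'$ given by (G3), and lift all paths to $H$. This gives disjoint trees, the $i$th leading from $r_{s_i}$ to $r_{t_i}$ and $r_{t_i'}$. Add $F$, the transfer branches into the $r_{s_i}$ and the $r(u)$, and the vertical paths from each $r(u)$ to $u$ and from each $r_t$ to $u_t$. The result is a subdivision of $T$.

Conversely, let $\psi$ be as above, and let $W_i$ be the image of the two branches below $v_i$. The paths $W_i$ are disjoint, and their inner vertices avoid the leaves and the images of all links. By Lemma~\ref{rigid}, the end in $F$ of each gate is a leaf or lies on a fixed link. In particular $u_{t_i}$ and $u_{t_i'}$ are fixed. The path $W_i$ enters $E$ through the gate above $u_{t_i}$ and cannot leave $E$ before it ends at $u_{t_i'}$.

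By Proposition~\ref{facts}(1), $W_i$ therefore consists of the vertical paths below $r_{t_i}$ and $r_{t_i'}$ and two directed paths of $H$ from a common top to these reticulations. By (G3), the top lies in $H_{s_i}$. A directed path of $H$ can enter a tree $H_x$ only through $r_x$, and it cannot enter a tree of layer $0$. So the paths to the $r_{t_i}$ project to disjoint paths from $s_i$ to $t_i$ in $G$. \qed
\end{proof}

\begin{theorem}\label{hard}
Let $\lambda>\lambda_c$ be rational, and consider any algorithm that solves the TCP. Suppose there are constants $\delta,C>0$ such that, for all large $n$, with probability at least $\delta$ the algorithm halts within $n^C$ steps on $N(n,\lambda)$ for every tree $T$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}
\begin{proof}
Given a routing instance $G$, sample $N(n,\lambda)$ with $n$ as in Theorem~\ref{copy}, run the search, and build $T$. By Theorem~\ref{copy} and Lemmas~\ref{global} and~\ref{equivalence}, whp this succeeds and $N$ displays $T$ exactly when $G$ is solvable. Run the algorithm for $n^C$ steps. We obtain an answer with probability at least $\delta-o(1)$, and an answer that is wrong for $G$ with probability $o(1)$. Repeat $\lceil 3/\delta\rceil$ times and return the first answer. By Lemma~\ref{routing}, this shows $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$ by the self-reducibility of SAT. \qed
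\end{proof}

\section{Conclusion}

We have located the rate at which lateral transfer makes the TCP intractable on a Yule tree. Below $\sqrt{5/2}-1$ transfers per speciation, every tree can be located in a typical network in essentially quadratic time, although the network has large treewidth and is neither nearly stable nor reticulation-visible. Above this rate, the typical network is itself hard. The hardness result is asymptotic: the reduction has large degree, and it says nothing about networks with few taxa.

Two questions remain open. The hard trees are chosen with knowledge of the network, and we do not know whether a \emph{random} displayed tree can be located in polynomial time above the threshold. We also do not know the threshold for models with extinction or hybrid speciation. Theorem~\ref{algorithm} applies to those models unchanged, so their tractable range can be studied by counting knots.

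\begin{thebibliography}{99}

\bibitem{APT} Aspvall, B., Plass, M.F., Tarjan, R.E.: A linear-time algorithm for testing the truth of certain quantified Boolean formulas. Inf. Process. Lett. 8 (1979)

\bibitem{AN} Athreya, K.B., Ney, P.E.: Branching Processes. Springer (1972)

\bibitem{BR} Bollob\'as, B., Riordan, O.: The diameter of a scale-free random graph. Combinatorica 24 (2004)

\bibitem{BS} Bordewich, M., Semple, C.: Reticulation-visible networks. Adv. Appl. Math. 78 (2016)

\bibitem{DF} David, R., Feige, U.: On the effect of randomness on planted 3-coloring models. In: Proc. STOC (2016). arXiv:1603.05183

\bibitem{DJSI} Dushatskiy, A., Julien, E., Stougie, L., van Iersel, L.: Solving the tree containment problem using graph neural networks. arXiv:2404.09812 (2024)

\bibitem{EIS} Even, S., Itai, A., Shamir, A.: On the complexity of timetable and multicommodity flow problems. SIAM J. Comput. 5 (1976)

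\bibitem{GGLVZ} Gambette, P., Gunawan, A.D.M., Labarre, A., Vialette, S., Zhang, L.: Locating a tree in a phylogenetic network in quadratic time. In: Proc. RECOMB (2015). arXiv:1502.03379

\bibitem{GDZ} Gunawan, A.D.M., DasGupta, B., Zhang, L.: A decomposition theorem and two algorithms for reticulation-visible networks. Inf. Comput. 252 (2017)

\bibitem{IJJM} van Iersel, L., Janssen, R., Jones, M., Murakami, Y.: Orchard networks are trees with additional horizontal arcs. Bull. Math. Biol. 84 (2022)

\bibitem{IJW1} van Iersel, L., Jones, M., Weller, M.: Embedding phylogenetic trees in networks of low treewidth. Discrete Math. Theor. Comput. Sci. 25(2) (2023)

\bibitem{IJW2} van Iersel, L., Jones, M., Weller, M.: Tree containment parameterized by scanwidth. arXiv:2605.31071 (2026)

\bibitem{ISS} van Iersel, L., Semple, C., Steel, M.: Locating a tree in a phylogenetic network. Inf. Process. Lett. 110 (2010)

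\bibitem{Kanj} Kanj, I.A., Nakhleh, L., Than, C., Xia, G.: Seeing the trees and their branches in the network is hard. Theor. Comput. Sci. 401 (2008)

\bibitem{LMS} Linz, S., McArthur-Tomes, R., Semple, C.: Trees in an orchard: displaying phylogenetic trees in orchard networks. arXiv:2612.26669 (2026)

\bibitem{PSC} Pons, J.C., Scornavacca, C., Cardona, G.: Generation of level-$k$ LGT networks. IEEE/ACM Trans. Comput. Biol. Bioinform. 17 (2020)

\bibitem{Tovey} Tovey, C.A.: A simplified NP-complete satisfiability problem. Discrete Appl. Math. 8 (1984)

\bibitem{Weller} Weller, M.: Linear-time tree containment in phylogenetic networks. In: Proc. RECOMB-CG (2018)

\end{thebibliography}

\end{document}
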